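\documentclass[10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\usepackage[linktocpage]{hyperref}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\RB}{\mathcal{R}_{\rm BH}}
\newcommand{\NN}{\mathcal{N}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\motto}[2]{\begin{flushright}\parbox{0.78\textwidth}{\small{\it #1}\par\raggedleft #2}\end{flushright}}

\title{The quietest horizonless object:\\
from tidal stiffness to a minimum gravitational-wave echo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gravitational-wave echoes would reveal structure just outside a would-be horizon. Their absence is
harder to interpret, since any limit can apparently be evaded by making the object more absorbing.
We show that, for a spinning object, absorption has a limit. Consider any linear, causal and passive
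object whose response to a corotating tide is that of a rigid wall with roundtrip time $\tau$.
For large $\tau$, its echoes carry an energy of at least $\pi^3\Gamma' E_H''/(6\tau^3)$. Here
$\Gamma'$ and $E_H''$ are the slopes of the Kerr greybody factor and of the horizon energy spectrum
at the horizon frequency. The constant is optimal, and we find in closed form the unique limiting
response that attains it. A single damped sinusoid, used as a filter, recovers at least $72\%$ of
this minimum from every such object. For a rigid surface at fractional distance $\epsilon$ from the
horizon, under an arbitrary frictional coating, the minimum scales as $|\log\epsilon|^{-3}$. Without
spin, the signal in a fixed band can be as small as a power of $\epsilon$. Null searches in spinning
remnants therefore bound the depth of the object, with no model for its absorption.
\end{abstract}

\tableofcontents
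\newpage

\motto{``\dots bodies can be imagined which, for infinitely small thicknesses, completely absorb all
incident rays, and neither reflect nor transmit any.''}{Gustav Kirchhoff (1860)}

%==========================================================================
\section{Introduction}
%==========================================================================

Kirchhoff's perfectly black layer was a thought experiment. Engineers who later tried to build
reflectionless loads and radar absorbers found that causality stands in the way. Bode and Fano showed
that a reactive load cannot be matched perfectly over a band of frequencies~\cite{Bode,Fano}, and
Rozanov that a coating on a metal plate has an absorption budget fixed by its
thickness~\cite{Rozanov}. Sufficiently slow waves always discover the plate.

A black hole (BH) is an absorber with no plate behind it. Cardoso and Pani~\cite{CP17} surveyed the
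ways in which one could tell it from an object with a surface at $r_0=r_+(1+\epsilon)$, just outside
the horizon radius $r_+$. For mass $M$ and dimensionless spin $\chi$, the main signature is a train
of gravitational-wave (GW) echoes~\cite{CFP,CHMPP} with delay
\begin{equation}
\tau_{\rm echo}\simeq 2M\left[1+(1-\chi^2)^{-1/2}\right]|\log\epsilon|\,. \label{tauecho}
\end{equation}
They concluded that better detectors will test smaller and smaller $\epsilon$, possibly down to the
Planck scale. That conclusion needs the echoes to have some strength. Their mode calculations used a
perfect mirror, and their detectability estimate left the echo energy as a free parameter.

Must the echoes have any strength at all? Later work has made the question pressing.

\begin{itemize}
\item Rapidly spinning mirrors suffer from the ergoregion instability, and the standard cure is
absorption~\cite{MPF,MCDP}. Waveform models therefore contain a freely chosen reflectivity
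$\RR$~\cite{Mark,Nakano,MTBP,Xin}, and the signal vanishes with it.

\item Recent searches have found no echoes~\cite{LVK,Wu}, and new tests are phrased in terms of the
reflectivity~\cite{Prasad}. If $\RR$ can be arbitrarily small, a null result says nothing about
$\epsilon$.

\item Some models confine the reflection to the vicinity of the horizon frequency. This happens for
the Boltzmann reflectivity~\cite{OWA}. Abedi~\cite{Abedi} recently studied the signal from a much
narrower window, of width set by the inverse depth of the surface. There the window is a hypothesis.

\item Tidal Love numbers of mirrors scale as $1/|\log\epsilon|$~\cite{Love}, and are controlled by
the low-frequency slope of $\RR$~\cite{Chakraborty}. Passivity has been used to bound Love
numbers~\cite{KR,MS}. McLoughlin and Solon~\cite{MS}, whose work is the closest to ours in method,
use the surface impedance of nonrotating bodies, and also constrain the quasinormal modes of lossless
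ones. These works do not bound the signal of an absorbing object from below.
\end{itemize}

Here we obtain such a bound, Eq.~\eqref{floor}, and show that it is optimal. The mechanism is the
following. Matter very close to a horizon must corotate with it. A wave with frequency $m\Omega$,
where $m$ is the azimuthal number and $\Omega$ the angular velocity of the horizon, is static for
that matter, and friction does not act on it. By causality, the resulting reflection extends over a
finite band. For a spinning merger remnant, this band lies near the ringdown frequency.

The use of sum rules for passive systems is classical~\cite{Bode,Fano,Rozanov,BLG}. To our
knowledge, the minimum echo energy, its extremal waveform and the guaranteed filter response are new.

%==========================================================================
\section{The ingredients: transfer function, passivity, stiffness, and delay}
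%==========================================================================

We work in linear theory, with $G=c=1$. As in the standard description of
echoes~\cite{Mark,MTBP}, the exterior is Kerr, the object is stationary, and it does not mix angular
harmonics. We fix $0<\chi<1$ and a harmonic $(l,m)$ with $m>0$. The time dependence is
$e^{-i\omega t}$, the tortoise coordinate is $z$, and
\begin{equation}
k=\omega-m\Omega\,,\qquad \Omega=\frac{\chi}{2r_+}\,,
\end{equation}
is the frequency in the corotating frame.

\subsection{Waves near the horizon frequency}

Let $X_{\rm in}$ and $X_{\rm out}$ be the solutions of the radial Teukolsky equation that are purely
ingoing and purely outgoing at the horizon. We use the known expressions for their energy
fluxes~\cite{TP,Nakano} in the following form. The two solutions can be normalized, analytically in
$k$ near $k=0$, so that $\alpha X_{\rm in}+\beta X_{\rm out}$ carries the conserved inward flux
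\begin{equation}
\omega k\left(|\alpha|^2-|\beta|^2\right)
=\omega^2\left(|\alpha A_{\rm in}+\beta B_{\rm in}|^2-|\alpha A_{\rm out}+\beta B_{\rm out}|^2\right).
\label{flux}
\end{equation}
The $A$'s and $B$'s are the suitably normalized amplitudes at infinity of $X_{\rm in}$ and
$X_{\rm out}$, respectively.\footnote{For a scalar field, $X_{\rm in}\sim e^{-ikz}$ and
$X_{\rm out}\sim e^{ikz}$ near the horizon. For spin weight $-2$, the outgoing Frobenius series has at most a
simple pole at $k=0$, and its flux is $\omega/k$ times a positive analytic factor. One multiplies it
by $k$ before normalizing.}

At $k=0$, Eq.~\eqref{flux} gives $|A_{\rm in}|=|A_{\rm out}|$. Hence $A_{\rm in}\neq0$ there, since
$X_{\rm in}$ is not the zero solution. The solution that is outgoing at infinity is
\begin{equation}
X_{\rm up}=X_{\rm out}+\RB X_{\rm in}\,,\qquad \RB=-B_{\rm in}/A_{\rm in}\,,
\end{equation}
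and its amplitude at infinity is $T=(A_{\rm in}B_{\rm out}-A_{\rm out}B_{\rm in})/A_{\rm in}$.
Taking determinants of the two Hermitian forms in Eq.~\eqref{flux} gives
$|A_{\rm in}T|=|k/\omega|$. Applying Eq.~\eqref{flux} to $X_{\rm up}$ and to $X_{\rm in}$ then gives
\begin{equation}
1-|\RB|^2=\frac{\omega|T|^2}{k}=\frac{k}{\omega|A_{\rm in}|^2}
=1-\left|\frac{A_{\rm out}}{A_{\rm in}}\right|^2\equiv\Gamma\,. \label{Gamma}
\end{equation}
This is the greybody factor. It has a simple zero at $k=0$, with slope $\Gamma'>0$.

At that frequency $|\RB|=1$ and $T=0$, so $X_{\rm up}$ vanishes identically and $X_{\rm out}$ is a
phase times $X_{\rm in}$. We choose this phase to be one. Then
\begin{equation}
\RB(k)=-1-2ik\,b(k)\,, \label{b}
\end{equation}
where $b$ is analytic near $k=0$ and depends only on the Kerr geometry.

\subsection{The echo signal}

The object selects the solution $X_{\rm in}+\RR(k)X_{\rm out}$, and a BH has $\RR=0$. Take a source
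located outside the object. Around a BH, it would send a wave $\psi_HX_{\rm in}$ into the horizon,
with energy spectrum $dE_H/d\omega=\omega k|\psi_H|^2$. We assume that $\psi_H$ is continuous, and
denote the slope of this spectrum at $k=0$ by $E_H''=m\Omega|\psi_H(0)|^2$.

Around the object we must add a term $CX_{\rm up}$, with $C=\RR(\psi_H+C\RB)$. This gives the
transfer function of Ref.~\cite{Mark}. The difference between the two waveforms at infinity, which we
call the echo signal whether or not it consists of separate pulses, is
\begin{equation}
TC=\frac{T\psi_H}{2ik}\,F\,,\qquad F\equiv\frac{2ik\RR}{1-\RB\RR}\,. \label{F}
\end{equation}
Its energy in a band $I$ has the form
\begin{equation}
\NN[\RR]=\int_I W(k)\,|F(k)|^2\,dk\,,\qquad W=\frac{\Gamma}{4k^2}\frac{dE_H}{d\omega}\,,\qquad
W(0)=\frac{\Gamma'E_H''}{4}\,. \label{N}
\end{equation}
The squared signal-to-noise ratio (SNR) has the same form, with the detector response and noise
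included in $W$. We will therefore allow a general weight.

\subsection{Passive objects}

Away from the axis, a timelike orbit at $r=r_0$ has angular velocity $\Omega+O(\sqrt\epsilon/M)$.
The offset is negligible compared with $1/\tau_{\rm echo}$, and we take the object to corotate
exactly. The energy that it can dissipate is then the corotating energy, whose flux is
$k^2(|\alpha|^2-|\beta|^2)$.

A causal object has a response that is analytic for $\Im k>0$. If it has no internal power supply,
it cannot return more of this energy than it has received from a wave that grows from the distant
past. We take these two properties as our definition. An object is \emph{passive} if
\begin{equation}
\RR \text{ is analytic and } |\RR|\le1 \quad\text{for}\quad \Im k>0\,,\ |k|<\Lambda\,. \label{passive}
\end{equation}
Here $\Lambda$ is any fixed frequency, so nothing is assumed about high-frequency behavior. A
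half-disk was used for the same reason in Ref.~\cite{KR}. We leave out the trivial case of a constant
$\RR$ of unit modulus. Superradiance is allowed, since it is contained in $\RB$.

It is convenient to introduce the impedance $Z$ and its departure $D$ from the BH value $Z=1$,
\begin{equation}
Z=\frac{1-\RR}{1+\RR}\,,\qquad D=-ik(Z-1)=\frac{2ik\RR}{1+\RR}\,. \label{ZD}
\end{equation}
Passivity means $\Re Z\ge0$. By Eq.~\eqref{b}, $1-\RB\RR=(1+\RR)(1+bD)$, and so
\begin{equation}
F=\frac{D}{1+bD}\,. \label{FD}
\end{equation}

\subsection{Stiffness and delay}

The map $\zeta=k/(1+k^2/\Lambda^2)$ takes the half-disk onto the upper half-plane. It sends $k=iy$ to
$\zeta=i\eta$, with $\eta=y/(1-y^2/\Lambda^2)$. By the Herglotz representation~\cite{Garnett},
$\Re Z$ is the Poisson integral of a positive measure, plus a nonnegative multiple of $\Im\zeta$.
Isolating the point mass at the origin shows that
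\begin{equation}
\sigma\equiv\lim_{y\downarrow0}\,yZ(iy)\in[0,\infty)\quad\text{exists, and}\quad
\Re Z(iy)\ge\frac{\sigma}{\eta}\quad\text{for }0<y<\Lambda\,. \label{sigma}
\end{equation}
Following Ref.~\cite{MS}, we call $\sigma$ the \emph{stiffness}.

To see what it measures, set $X_1=(X_{\rm in}+X_{\rm out})/2$ and
$X_2=(X_{\rm out}-X_{\rm in})/(2ik)$, both regular at $k=0$. The solution selected by the object is
proportional to $X_1-ikZX_2$. In a corotating tide it becomes $X_1+\sigma X_2$, whereas a BH selects
$X_1$. Thus $\sigma$ is a corotating Love number, measured relative to the BH.

We also define the \emph{delay}
\begin{equation}
\tau=\liminf_{y\downarrow0}\frac{1-|\RR(iy)|}{y}\,. \label{delay}
\end{equation}
If it is finite, the Julia--Carath\'eodory theorem~\cite{Shapiro} states that $\tau>0$ and
$\RR(iy)=e^{i\varphi}[1-\tau y+o(y)]$ for some real $\varphi$. By Eq.~\eqref{ZD}, the objects with
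$\sigma>0$ are exactly those with finite delay and $e^{i\varphi}=-1$, and for them
\begin{equation}
\tau=2/\sigma\,.
\end{equation}
We call these objects \emph{stiff}. Other phases, such as that of a Neumann wall, are treated in
Section~\ref{sec:filter}. A change of reference point for $z$, or any other fixed analytic change
in the relative phase of $X_{\rm in}$ and $X_{\rm out}$, shifts $\tau$ by $O(M)$ and does not affect
our asymptotic results.

\subsection{Delay and compactness}\label{sec:examples}

Two examples connect $\tau$ to the geometry. In both we neglect, as usual, the Kerr potential in the
near-horizon zone $z<0$. The surface is at $z_0<0$, with $2|z_0|\simeq\tau_{\rm echo}$.

\paragraph{A wall under an absorbing coating.} Let
\begin{equation}
X''+\left[k^2+ik\gamma(z)\right]X=0\,,\qquad X(z_0)=0\,,\qquad \gamma\ge0\,, \label{coat}
\end{equation}
so that $Z=iX'(0)/[kX(0)]$. Multiplying by $\bar X$ and integrating gives
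\begin{equation}
|X(0)|^2\Re Z=\int_{z_0}^0\left[\frac{\Im k}{|k|^2}|X'|^2+(\Im k+\gamma)|X|^2\right]dz\ge0\,,
\label{coatenergy}
\end{equation}
and the object is passive. At $k=0$ the friction drops out and $X=z-z_0$. Therefore
$\sigma=1/|z_0|$ and $\tau\simeq\tau_{\rm echo}$, \emph{whatever the profile $\gamma$}. If the wall
is replaced by a surface with static condition $X'=\sigma_sX$, the same computation gives
\begin{equation}
\tau=2|z_0|+2/\sigma_s\,. \label{soft}
\end{equation}

\paragraph{A regular center.} Stiffness can be forced by the absence of a horizon. Consider a test
scalar $\phi$ in a static interior,
\begin{equation}
ds^2=N^2(-dt^2+dz^2)+r^2d\Omega_2^2\,,
\end{equation}
with a regular center at light-travel time $L$ from the surface. Assume that the Misner--Sharp mass
is nonnegative, which means $|r'|\le N$. For any friction proportional to $\partial_t\phi$, static
multipoles obey $(r^2\phi')'=\lambda N^2\phi$, with $\lambda=l(l+1)>0$. The function $X=r\phi$
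vanishes at the center. Two uses of the Cauchy--Schwarz inequality give
\begin{equation}
\left.r^2\phi\phi'\right|_{z_0}\ge\int\left(r^2\phi'^2+\lambda r'^2\phi^2\right)dz
\ge\frac{\lambda}{\lambda+1}\int X'^2dz\ge\frac{\lambda}{\lambda+1}\frac{X(z_0)^2}{L}\,.
\end{equation}
Now $\sigma_s=\phi'/\phi$ up to terms of order $\epsilon/M$, which are negligible for
$L\ll M/\epsilon$. Hence $\tau\le2|z_0|+2(1+1/\lambda)L$. In this setting, the delay is bounded by the
light-crossing time of the object.

%==========================================================================
\section{Can absorption silence a spinning object?}
%==========================================================================

\motto{``How much more black could this be? And the answer is none.''}{This Is Spinal Tap (1984)}

\subsection{The echo floor}

Let $I$ be a compact interval with $k=0$ in its interior. Let $b$ and $W\ge0$ be bounded on $I$, with
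$W$ continuous at $0$. Denote by $\NN_{\min}(\sigma)$ the infimum of $\NN[\RR]$ over all passive
objects with stiffness at least $\sigma$. Our main result is
\begin{equation}
\boxed{\ \lim_{\sigma\to0}\frac{\NN_{\min}(\sigma)}{\sigma^3}=\frac{\pi^3}{12}\,W(0)\,.\ }
\label{main}
\end{equation}
With the weight in Eq.~\eqref{N}, it says that every stiff passive object with delay at most $\tau$
radiates
\begin{equation}
E_{\rm echo}\ \ge\ \left[\frac{\pi^3}{6}-o(1)\right]\frac{\Gamma'E_H''}{\tau^3}
\qquad(\tau\to\infty)\,, \label{floor}
\end{equation}
and that $\pi^3/6$ cannot be increased. The error term is the same for all objects, at fixed spin,
harmonic, source, band and $\Lambda$. The quantities $\Gamma'$ and $E_H''$ are computed for an
ordinary Kerr BH. The only information about the object is $\tau$.

We derive Eq.~\eqref{main} in two steps. First we solve the problem for $b=0$, $W=1$ and
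$\Lambda=\infty$. Then we show that the full problem reduces to this one.

\subsection{A sum rule and the quietest object}\label{sec:ideal}

Use the variable $x=k/\sigma$, and measure $D$ in units of $\sigma$. Let $H^2$ be the Hardy space of
the upper half-plane, with $\|D\|^2=\int_{\mathbb R}|D|^2dx$. In view of Eqs.~\eqref{ZD}
and~\eqref{sigma}, we consider functions such that
\begin{equation}
D\in H^2\,,\qquad \Re\left(1+\frac{iD}{x}\right)\ge0\ \text{ for }\Im x>0\,,\qquad
\Re D(iy)\ge1-y\ \text{ for }y>0\,. \label{class}
\end{equation}
We claim that all of them satisfy
\begin{equation}
\|D\|^2\ge\frac{\pi^3}{12}+\|D-D_*\|^2\,, \label{ideal}
\end{equation}
where, with $a=\pi/4$ and the imaginary part of the logarithm in $(0,\pi)$,
\begin{equation}
D_*(x)=\frac1\pi\left[2a+\frac{i\pi a^2}{x}+\left(x-\frac{a^2}{x}\right)\log\frac{x-a}{x+a}\right].
\label{Dstar}
\end{equation}

\paragraph{The sum rule.} On the real axis write $\Im D=xv(x)$. The second condition
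in~\eqref{class} gives $v\le1$ almost everywhere. Cauchy's formula for $H^2$ functions reads
\begin{equation}
D(x)=\frac1\pi\int\frac{t\,v(t)}{t-x}\,dt\,,\qquad\text{so that}\qquad
\Re D(iy)=\frac1\pi\int\frac{t^2\,v(t)}{t^2+y^2}\,dt\,. \label{cauchy}
\end{equation}
Let $y\to0$. On $|t|>1$ we use dominated convergence, since $tv\in L^2$ makes $v$ integrable there.
On $|t|<1$ we apply monotone convergence to $1-v\ge0$. The third condition in~\eqref{class} then shows
that $v$ is integrable and that
\begin{equation}
\int v\,dx\ge\pi\,. \label{sumrule}
\end{equation}
Since $v\le1$, this area cannot be concentrated at $x=0$, where it would cost no energy.

\paragraph{The extremal response.} Put $v_*=\min(1,a^2/x^2)$, which has $\int v_*dx=4a=\pi$.
Inserting $v_*$ in Eq.~\eqref{cauchy} gives Eq.~\eqref{Dstar}. The function $D_*$ is continuous on
the closed upper half-plane, with $D_*(0)=1$ and $D_*\simeq ia^2/x$ at infinity. It is therefore
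bounded and belongs to $H^2$. Its impedance is
\begin{equation}
Z_*=1+\frac{iD_*}{x}=\frac ix+1+\frac i\pi\int\frac{v_*(t)}{t-x}\,dt\,.
\end{equation}
The real part of the last term is minus the Poisson integral of $v_*$, and so is at least $-1$. Thus
$\Re Z_*\ge\Re(i/x)$, and $D_*$ describes a passive object of unit stiffness.

\paragraph{The inequality.} The product of two $H^2$ functions integrates to zero along the real
axis. Hence $\Re\int\bar D_*D\,dx=2\int x^2v_*v\,dx$. Using Eq.~\eqref{sumrule} and $v\le1$,
\begin{equation}
\Re\int\bar D_*D\,dx=2a^2\int v\,dx-2\int_{-a}^a(a^2-x^2)\,v\,dx
\ \ge\ 2\pi a^2-\frac{8a^3}{3}=\frac{\pi^3}{12}\,.
\end{equation}
For $D=D_*$ this is an equality, so $\|D_*\|^2=\pi^3/12$. Expanding $\|D-D_*\|^2$ now gives
Eq.~\eqref{ideal}.

\subsection{Restoring the barrier}\label{sec:barrier}

\paragraph{The floor is attained.} Take $D(k)=\sigma D_*(k/\sigma)$. This object is passive, has
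stiffness $\sigma$, and satisfies $\sup|D|=O(\sigma)$. By Eq.~\eqref{FD}, $F=D[1+O(\sigma)]$
uniformly on $I$. Dominated convergence gives $\NN/\sigma^3\to W(0)\|D_*\|^2$, which is the upper
bound in Eq.~\eqref{main}.

\paragraph{No object does better.} This direction needs more care. For a general object, $D$ can
have narrow resonances at which $F$ and $D$ are very different, and it is unconstrained outside the
half-disk.

We may assume $W(0)>0$. Let $\RR_n$ be passive objects with stiffness at least $\sigma_n\to0$, and
suppose that $\NN[\RR_n]/\sigma_n^3\to K<\infty$. We must show that $K\ge\pi^3W(0)/12$. Define
\begin{equation}
r_n(x)=\RR_n(\sigma_nx)\,,\qquad p_n(x)=-\RB(\sigma_nx)\,.
\end{equation}
The $r_n$ are analytic and bounded by one on half-disks that exhaust the upper half-plane. By
Montel's theorem, a subsequence converges locally uniformly to an analytic function $r$ with
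$|r|\le1$. Also, $p_n\to1$ uniformly on bounded intervals. For any $x_0>0$ and large $n$,
\begin{equation}
\frac{\NN[\RR_n]}{\sigma_n^3}\ge\int_{-x_0}^{x_0}W(\sigma_nx)
\left|\frac{2x\,r_n}{1+p_nr_n}\right|^2dx\,. \label{rescaled}
\end{equation}

To remove the resonances, fix $0<\theta<1$. For $|u|\le1$ we have
\begin{equation}
|1+\theta u|^2=\theta|1+u|^2+(1-\theta)(1-\theta|u|^2)\,,
\end{equation}
so $|1+\theta u|\ge\sqrt\theta\,|1+u|$. Together with $|1+\theta u|\ge1-\theta$, this implies
\begin{equation}
|1+p_nr_n|\le\left(\frac1{\sqrt\theta}+\frac{|p_n-1|}{1-\theta}\right)|1+\theta r_n|\,. \label{reg}
\end{equation}

The functions $g_n=r_n/(1+\theta r_n)$ are analytic and uniformly bounded. They converge locally
uniformly to $g=r/(1+\theta r)$. Their boundary values converge weakly. Indeed, for a smooth test
function $f$ of compact support, analyticity gives
\begin{equation}
\frac{d}{dy}\int g_n(x+iy)f(x)\,dx=-i\int g_n(x+iy)f'(x)\,dx\,,
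\end{equation}
which is bounded uniformly in $n$ and in small $y$, so the limits $n\to\infty$ and $y\to0$ commute.
The $L^2$ norm is lower semicontinuous under weak convergence. Combining Eqs.~\eqref{rescaled}
and~\eqref{reg}, and then letting $x_0\to\infty$, we find
\begin{equation}
\theta\,W(0)\int_{\mathbb R}|D_\theta|^2dx\le K\,,\qquad D_\theta\equiv\frac{2ix\,r}{1+\theta r}\,.
\label{Dtheta}
\end{equation}

Since $D_\theta$ grows at most linearly, $D_\theta/(1-i\delta x)^2$ belongs to $H^2$ for every
$\delta>0$. Its norm is at most the boundary $L^2$ norm of $D_\theta$. Letting $\delta\to0$ and using
Fatou's lemma on horizontal lines shows that $D_\theta\in H^2$.

Equation~\eqref{Dtheta} excludes $r\equiv-1$, so by the maximum principle $r\neq-1$ in the open
half-plane. We can then let $\theta\to1$. Fatou's lemma again gives
\begin{equation}
D=\frac{2ix\,r}{1+r}\in H^2\,,\qquad W(0)\|D\|^2\le K\,.
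\end{equation}
The second condition in~\eqref{class} holds because $|r|\le1$. For the third, Eq.~\eqref{sigma}
gives, at fixed $y$ and large $n$,
\begin{equation}
\Re\frac{1-r_n(iy)}{1+r_n(iy)}\ge\frac1y-\frac{\sigma_n^2y}{\Lambda^2}\,,
\end{equation}
and the limit of this inequality is $\Re D(iy)\ge1-y$. Equation~\eqref{ideal} therefore applies:
\begin{equation}
K\ge W(0)\left(\frac{\pi^3}{12}+\|D-D_*\|^2\right).
\end{equation}
This completes the proof of Eq.~\eqref{main}. It also shows that the optimum is unique. Along any
sequence that attains the floor, the rescaled response converges to $D_*$, locally uniformly in the
upper half-plane.

\subsection{What do the quietest objects look like?}

The extremal object has $\Re Z_*=1-v_*$ on the real axis. It is a perfect reflector in the window
\begin{equation}
|\omega-m\Omega|<\frac{\pi}{2\tau}\,,
\end{equation}
and its reflectivity falls as $k^{-2}$ outside. A window with a width of the order postulated in
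Ref.~\cite{Abedi} thus arises here from optimization.

A simple approximation is $D=\sigma/(1-ik/\sigma)$. It is passive, since
$Z=i\sigma/k+1-(1-ik/\sigma)^{-1}$ has nonnegative real part. Its signal is a sinusoid of frequency
$m\Omega$ and damping time $\tau/2$, with an energy only $12/\pi^2\simeq1.22$ times the minimum.

\paragraph{The ergoregion instability.} The cavity modes responsible for the instability discussed in
Refs.~\cite{CP17,MPF,MCDP} are zeros of $1+bD$. Both objects above have $\sup|D|=O(\sigma)$. For
small $\sigma$, they have no such zeros in any fixed part of the closed upper half-plane on which $b$
is bounded. Demanding the absence of these modes therefore does not raise the floor.

\paragraph{Ordinary friction.} The scaling $\tau^{-3}$ is also attained within the coatings of
Eq.~\eqref{coat}. Put $L=|z_0|$ and $s=z-z_0$. For $s\le L/2$ take $\gamma=2/s$, a profile known from
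work on the damped string~\cite{CastroCox}, for which $X=se^{-iks}$. Continue $\gamma$ smoothly to
$\gamma=0$ at $s=L$, keeping it nonnegative and keeping $L\gamma$ a fixed function of $s/L$. By
scaling, $D(k)=D_1(kL)/L$ for a fixed function $D_1$.

To estimate $D_1$, set $L=1$ and write $X=u\exp(-iks+\frac12\int^s\gamma)$, with $u=1$ for $s\le1/2$.
Then $D_1=u'(1)/u(1)$ and
\begin{equation}
u'(s)=-\int_{1/2}^s e^{2ik(s-t)-\int_t^s\gamma}
\left(\frac{\gamma'}{2}+\frac{\gamma^2}{4}\right)u\,dt\,.
\end{equation}
Gronwall's inequality bounds $u$ and $u'$ uniformly for real $k$. One integration by parts gives
$u'=O(1/k)$, and hence $D_1=O(1/k)$ at large $k$. There are no real poles, because
$\Im(\bar XX')|_{s=1}=-k\int\gamma|X|^2ds\neq0$ for $k\ne0$, while $X=s$ for $k=0$. Thus $D_1$ is
bounded and square integrable, and $\NN=O(L^{-3})$.

In summary, the smallest echo energy of a coated wall is of order $|\log\epsilon|^{-3}$.

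%==========================================================================
\section{Testing absorbing objects with GWs}
%==========================================================================

\motto{``The dog did nothing in the night-time.'' ``That was the curious incident,'' remarked
Sherlock Holmes.}{Arthur Conan Doyle, Silver Blaze}

\subsection{One filter for all objects}\label{sec:filter}

A bound on the energy is of limited use if one has to know $\RR$ in order to extract the signal. We
now show that one fixed template is enough. The resulting bound holds at finite $\tau$ and for every
reflection phase. The device of averaging over a band by going to complex frequency is familiar from
optics~\cite{Shim}.

Let $\delta h(t)$ be the complex echo strain of the chosen harmonic, with $\delta h=0$ for $t<0$. By
Eq.~\eqref{F}, its Fourier--Laplace transform is $w(k)F(k)$, where $w\propto T\psi_H/k$ does not
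depend on the object. For an exponentially decaying source, $w$ is analytic near $k=0$. We reduce
$\Lambda$, if needed, so that $w$ and $b$ are analytic for $|k|<\Lambda$.

For $0<y<\Lambda$, project the signal on a damped sinusoid of unit norm:
\begin{equation}
\mathcal A(y)=\sqrt{2y}\left|\int_0^\infty\delta h(t)\,e^{im\Omega t-yt}dt\right|
=\sqrt{2y}\,|w(iy)F(iy)|\,. \label{filter}
\end{equation}
This requires only that any instability grow at a rate smaller than $y$. Then every passive object
with delay at most $\tau$ satisfies
\begin{equation}
\mathcal A(y)\ge\sqrt{2y}\,|w(iy)|\,\frac{d}{1+|b(iy)|\,d}\,,\qquad
d=\begin{cases}\dfrac{2y}{\tau\eta}-y&\text{if it is stiff},\\[3mm]
y\left(1-\dfrac{\tau\eta}{2}\right)&\text{for any phase},\end{cases}\label{finite}
\end{equation}
whenever $\eta=y/(1-y^2/\Lambda^2)<2/\tau$.

To prove this, note that $|F|\ge|D|/(1+|b||D|)$, which increases with $|D|$. It suffices to show
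$|D(iy)|\ge d$. For a stiff object this follows from $\Re D(iy)=y[\Re Z(iy)-1]$ and
Eq.~\eqref{sigma}. For a general phase $\varphi$, the reflectivity $-e^{-i\varphi}\RR$ is passive and
stiff, with the same delay. Its impedance $\tilde Z$ obeys $|\tilde Z(iy)|\ge2/(\tau\eta)$. Since
$|\RR|\ge(|\tilde Z|-1)/(|\tilde Z|+1)$, we obtain
\begin{equation}
|D(iy)|\ge\frac{2y|\RR|}{1+|\RR|}\ge y\left(1-\frac1{|\tilde Z|}\right)
\ge y\left(1-\frac{\tau\eta}{2}\right),
\end{equation}
as claimed.

For large $\tau$, the best choices are $y=2/(3\tau)$ in the first case and $y=6/(5\tau)$ in the
second. Up to relative corrections of order $1/\tau$, they give
\begin{equation}
\mathcal A^2\ge\frac{64}{27}\frac{|w(0)|^2}{\tau^3}\quad\text{(stiff)}\,,\qquad
\mathcal A^2\ge\frac{1728}{3125}\frac{|w(0)|^2}{\tau^3}\quad\text{(any phase)}\,. \label{guarantee}
\end{equation}
In the same normalization, $W=|w|^2/2\pi$ and the floor~\eqref{main} is
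$\pi^2|w(0)|^2/(3\tau^3)$. The single filter is therefore guaranteed a fraction
$64/(9\pi^2)\simeq0.72$ of the floor, or $85\%$ in amplitude, from every stiff object. Since
$\int|\delta h|^2dt\ge\mathcal A^2$, allowing arbitrary phases can lower the floor on the total signal
by at most a factor of six.

\subsection{Without spin}

For $\chi=0$ the special frequency moves to $\omega=0$, outside the band of any detector. The
situation is then described by the Bode--Fano--Rozanov argument, which we adapt for comparison. Take
$\Lambda=\infty$ and the band $I=\{\omega_1\le|\omega|\le\omega_2\}$, with $W$ bounded above and away
from zero on it.

For a bounded analytic function, $\log|\RR|$ lies below the Poisson integral of its boundary
values~\cite{Garnett}. Evaluating this inequality at $k=iy$, dividing by $y$ and letting $y\to0$ gives
\begin{equation}
\int_{\mathbb R}\log\frac1{|\RR|}\,\frac{dk}{k^2}\le\pi\tau\,. \label{bode}
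\end{equation}
Let $J=\int_Idk/k^2=2(\omega_1^{-1}-\omega_2^{-1})$. By Jensen's inequality,
\begin{equation}
\frac1J\int_I|\RR|^2\frac{dk}{k^2}\ge e^{-2\pi\tau/J}\,.
\end{equation}
Equality holds for
\begin{equation}
\RR=-\exp\left[\frac{i\tau}{J}\int_I\left(\frac1{t-k}-\frac1t\right)dt\right],
\end{equation}
which is passive, stiff, and has delay $\tau$. On $I$, the ratio $|F/\RR|$ is bounded away from zero,
and it is bounded above when $|\RR|$ is small. With $\tau=4M|\log\epsilon|$, we conclude that, up to
constant factors,
\begin{equation}
\NN_{\min}\sim e^{-2\pi\tau/J}=\epsilon^{\,4\pi M\omega_1\omega_2/(\omega_2-\omega_1)}\,. \label{nospin}
\end{equation}
For $0.2\le M\omega\le0.6$ and $\epsilon=10^{-40}$, this is about $10^{-151}$. A nonspinning object
with Planckian structure can be silent in this band for all practical purposes.

\subsection{What does a null result mean?}

Let $W$ now be the weight for the squared SNR. By Eq.~\eqref{main}, an upper limit $\rho_{\rm th}$ on
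the echo SNR requires of any stiff passive object that
\begin{equation}
\tau\ge[1-o(1)]\left(\frac{2\pi^3W(0)}{3\rho_{\rm th}^2}\right)^{1/3}
\end{equation}
as the event becomes louder. For a given type of source, $W(0)$ is proportional to the square of the
ringdown SNR $\rho_{\rm RD}$. For coated walls, and more generally when $\tau$ is of order
$\tau_{\rm echo}$, the excluded range of $|\log\epsilon|$ therefore grows as $\rho_{\rm RD}^{2/3}$.
Without spin it grows only as $\log\rho_{\rm RD}$. Both rates are optimal, and they are compared in
Table~\ref{tab}.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|c|c}
\hline\hline
Assumption on the object & Minimum echo energy in band & Reach in $|\log\epsilon|$\\
\hline
Freely chosen reflectivity & $0$ & none\\
Passive, $\tau\simeq\tau_{\rm echo}$, nonspinning & a power of $\epsilon$, Eq.~\eqref{nospin}
 & $\propto\log\rho_{\rm RD}$\\
Passive, $\tau\simeq\tau_{\rm echo}$, spinning & $\propto|\log\epsilon|^{-3}$, Eq.~\eqref{floor}
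 & $\propto\rho_{\rm RD}^{2/3}$\\
\hline\hline
\end{tabular}
\caption{What a null search implies when the absorption is unknown. In the last row the object is
stiff, the band contains $m\Omega$, and the source has power at that frequency.}\label{tab}
\end{table}

The floor is small. For $\chi=0.7$ and $\epsilon=10^{-40}$, Eq.~\eqref{tauecho} gives
$\tau\simeq440M$, and the leading term of Eq.~\eqref{floor} is
\begin{equation}
E_{\rm echo}\gtrsim6\times10^{-8}\,\frac{\Gamma'E_H''}{M^3}\,.
\end{equation}
For $\epsilon=10^{-80}$, roughly a Planck \emph{proper} distance for a stellar-mass remnant, it is
smaller by only a factor of eight. We have not computed $\Gamma'E_H''$ for a merger. As an
illustration, if $\Gamma'E_H''/M^3$ were equal to the ringdown energy, the two cases would reach unit
SNR at $\rho_{\rm RD}\sim4\times10^3$ and $10^4$. This is far beyond current detectors. A real
forecast would also have to include errors in the remnant parameters and in the subtraction of the BH
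waveform.

%==========================================================================
\section{Summary}
%==========================================================================

The prospect of probing horizons with echoes~\cite{CP17} has rested on the assumption that the object
reflects well enough. For spinning objects, that assumption can be replaced by passivity and a finite
delay. The echo energy then has a minimum of order $\tau^{-3}$. For stiff objects we have found its
exact leading coefficient and the unique response that attains it, and one template recovers most of
it.

Some condition on the delay is unavoidable, since a BH is itself passive and has $\tau=\infty$. By
Eq.~\eqref{bode}, the delay is also infinite if a constant $|\RR|<1$, or the Boltzmann law, holds all
the way to $k=0$. What an observation bounds is $\tau$. This becomes a bound on $\epsilon$ when the
surface is stiff enough, as in Eq.~\eqref{soft}, whereas interiors with enormous crossing
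times~\cite{COY} remain out of reach. We have derived finite delay from a regular center only for a
test scalar in a static interior.

Our analysis is linear and stationary. It does not treat mixing between harmonics, matter that
strikes the object, or the possibility that the infalling wave itself creates a
horizon~\cite{GuoMathur}. The optimal constant for reflection phases other than the stiff one is also
left open. Within these limits, no amount of absorption can hide a spinning object of finite delay at
the frequency of its would-be horizon.

\end{document}
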